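\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\def\B{\mathscr B}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\G{\mathcal G}
\def\H{\mathcal H}
\def\K{\mathcal K}
\def\V{\mathcal V}
\def\LL{\mathscr L}
\def\h{\mathfrak h}
\def\d{\mathrm d}
\def\e{\mathrm e}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\slim}{s-lim}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Generic interacting quantum walks without a gap\\
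are unitarily equivalent to free ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We develop a stationary scattering theory for $N$ interacting quantum walkers on
$\Z^d$, $d\ge3$. It holds at all quasi-energies and total quasi-momenta and needs no
smallness of the interaction. If the free walk is dispersive and its two-particle
spectrum has no gap, we prove that for a generic short-range pair interaction the wave
operators are unitary for every $N$ and every coupling constant. Thus no molecule of
any size is stable, and the interacting walk is unitarily equivalent to the free one
on the whole Fock space. The hypotheses are verified for periodically driven lattice
gases in each dimension $d\ge3$, and for walks of finite range in high dimension.
\end{abstract}

\tableofcontents

%--------------------------------------------------------------------------------------
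\section{Introduction and main results}
%--------------------------------------------------------------------------------------

Scattering theory for a single quantum walker is well developed. The time-dependent
theory can be found in \cite{RST}, and the stationary theory of \cite{Tie} produces
wave operators and scattering matrices for unitary operators whose sandwiched
resolvents have boundary values. Such boundary values exist when the perturbation is
trace class. For three or more interacting walkers the perturbation is not even compact
at fixed total quasi-momentum, since two walkers can collide arbitrarily far from the
others. The basic question is then open: does every state break up into freely moving
pieces, and what are these pieces?

For Schr\"odinger operators with quadratic kinetic energy, this is the problem of
asymptotic completeness, solved in \cite{SS,Gra}. The proofs rely on Galilean invariance
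and on conservation of energy, and a quantum walk has neither. The loss of either one is
a recognised obstacle; see \cite[Sec.~7.2]{BDN} for lattice systems and \cite{Ski} for
time-periodic forces. On the lattice, completeness is known for two particles
\cite{GS}, for some integrable chains \cite{BT}, and for a fixed number of particles at
small coupling \cite{Zhu}. In discrete time, a perturbative formalism is set up in
\cite{BMP}, and it is shown in \cite{Ahl} that two walkers can form a molecule whose
quasi-energy lies in a gap of the two-particle spectrum.

We answer the question for generic interactions when there is no such gap. Let
$U_0=u^{\otimes N}$ describe $N$ free walkers, and let $U=WU_0$, where the collision step
$W$ is generated by a pair interaction $\lambda v$. Our main result, Theorem
\ref{thm_main}, contains the following statement.

\begin{quote}
{\it Suppose that $u$ is dispersive and that its two-particle spectrum has no gap
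(Assumptions \ref{ass_D} and \ref{ass_F}). Then there is a dense $G_\delta$ set of
exponentially decaying pair interactions $v$ such that, for all $\lambda\in\R$ and all
$N\ge2$, the wave operators $\slim_{n\to\pm\infty}U^{-n}U_0^n$ exist and are unitary.}
\end{quote}
Only the two-body interaction is chosen generically, and the same choice serves for all
$N$ and $\lambda$. The result has no counterpart for time-independent Hamiltonians,
where a strong attraction always binds.

The paper is organised as follows. In Section \ref{sec_model}, we define the model and
prove smoothness estimates in the sense of Kato \cite{Kat}. The estimates for the free
walk, Lemma \ref{lem_free}, are discrete versions of those of Iorio and O'Carroll
\cite{IO}.

In Section \ref{sec_conn}, we prove the main analytic result, Theorem \ref{thm_conn}.
It is a Fredholm estimate for the $N$-body Lippmann--Schwinger equation on the unit
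circle, thresholds included. The algebra behind it is the connectedness expansion of
Weinberg and van Winter \cite{Wei,vW}. For quadratic kinetic energy, equations with
connected kernels were studied on the real axis in \cite{Fad,Hep,Hag,Sig}, and they gave
completeness for generic couplings in \cite{Hag,Sig}. Our new tool is Lemma
\ref{lem_word}, which controls chains of collisions of any length in the time domain,
using only a decay estimate for the free walk.

In Section \ref{sec_wave}, we deduce that the wave operators are unitary whenever no
subsystem has a bound state or a resonance, and we obtain a limiting absorption principle
and a formula for the scattering operator (Theorem \ref{thm_wave}).

In Section \ref{sec_gen}, we show that bound states and resonances have infinite
codimension. The idea of removing an embedded eigenvalue by making it radiate is Fermi's
golden rule, used for $N$-body operators in \cite{AHS}. Here it must work for all
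quasi-momenta and couplings at once, and with two-body perturbations alone. We achieve
this with perturbations that carry a colliding pair far away from the other walkers
(Lemma \ref{lem_rank}), followed by a dimension count of the kind used in \cite{SYC}.
Section \ref{sec_ex} contains the examples.

We conclude with the limits of the result. It cannot hold for all interactions (Remark
\ref{rem_sharp}), and it does not decide the case of a prescribed one. Our dispersive
assumption excludes dimensions one and two, and also nearest-neighbour hopping, whose
two-particle band collapses at the corner of the Brillouin zone. Scattering of stable
molecules is not treated.

%--------------------------------------------------------------------------------------
\section{Interacting walks and smooth operators}\label{sec_model}
%--------------------------------------------------------------------------------------

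In this section, we define the model and collect the estimates on which the stationary
theory rests. The letters $C$ and $\delta$ denote positive constants that may change from
line to line, and $\langle x\rangle:=(1+|x|^2)^{1/2}$.

Let $d\ge3$ and $\h:=\ell^2(\Z^d,\C^\nu)$. The free walk is a translation invariant
unitary operator $u$ in $\h$ with smooth symbol $\widehat u:\T^d\to\mathrm U(\nu)$. The
first assumption below is in force throughout. The second is used only in Section
\ref{sec_gen}.

\begin{Assumption}[Dispersion]\label{ass_D}
There exist $\sigma>1$ and $s_0\ge0$ such that, for all $n\in\Z$, $x\in\Z^d$ and
$K\in\T^d$,
$$
\Big\|\int_{\T^d}\d k\,\e^{ik\cdot x}\,\widehat u(k)^n\Big\|\le C\langle n\rangle^{-\sigma},
\qquad
\Big\|\int_{\T^d}\d k\,\e^{ik\cdot x}\,\widehat u(k)^n\otimes\widehat u(K-k)^n\Big\|
\le C\langle x\rangle^{s_0}\langle n\rangle^{-\sigma}.
$$
\end{Assumption}

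\begin{Assumption}[No gap]\label{ass_F}
For each $(\theta,K)\in\T\times\T^d$ there exist $k_0\in\T^d$ and, for $k$ near $k_0$,
smooth unit eigenvectors $e_1(k)$ of $\widehat u(k)$ and $e_2(k)$ of $\widehat u(K-k)$,
with eigenvalues $\e^{-i\omega_1(k)}$ and $\e^{-i\omega_2(k)}$, such that
$$
(\omega_1+\omega_2)(k_0)=\theta\pmod{2\pi}
\quad\hbox{and}\quad
\nabla(\omega_1+\omega_2)(k_0)\ne0.
$$
\end{Assumption}

The second assumption says that each total quasi-energy and quasi-momentum can be
carried by two walkers with different velocities.

A \emph{pair operator} is an operator $w$ in $\h\otimes\h$ that commutes with the
simultaneous translations and with the exchange of the two walkers. It has \emph{finite
range} if its kernel $w(x_1,x_2;y_1,y_2)$ vanishes when $\diam\{x_1,x_2,y_1,y_2\}$ is
large. Fix $\kappa>0$ and let $\V_0$ be the real Banach space of self-adjoint pair
operators with finite norm
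$$
\sup\e^{\kappa\diam\{x_1,x_2,y_1,y_2\}}\|w(x_1,x_2;y_1,y_2)\|.
$$
The space of interactions is $\V:=C([0,1],\V_0)$.

Let $N\ge2$ and $\H:=\h^{\otimes N}$. The letters $\alpha,\beta,\gamma$ denote two-element
subsets of $\{1,\dots,N\}$, and $w_\alpha$ is the operator $w$ acting on the walkers of
$\alpha$. For $v\in\V$, we set
$$
i\partial_tW(t)=\sum_\alpha v_\alpha(t)W(t),\quad W(0)=1,\qquad
W:=W(1),\quad U_0:=u^{\otimes N},\quad U:=WU_0.
$$
For constant $v$, this is the usual collision step $W=\exp(-i\sum_\alpha v_\alpha)$. All
these operators commute with permutations, so our results apply to bosons and fermions
by restriction. The perturbation is $V:=1-W^*$. It satisfies $V+V^*=V^*V$, and the
equation $\psi_n=U\psi_{n-1}$ is equivalent to
\begin{equation}\label{eq_motion}
\psi_n-U_0\psi_{n-1}=V\psi_n.
\end{equation}

Put $s:=s_0+d+1$ and $G_\alpha:=\langle x_i-x_j\rangle^{-s}$ for $\alpha=\{i,j\}$. We write
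$G_\alpha(t):=U_0^{-t}G_\alpha U_0^t$ for $t\in\Z$. For $J\subset\N=\{0,1,\dots\}$ and a
sequence $f$ in $\H$, we set
$$
(R_0^Jf)_n:=\sum_{l\in J}U_0^lf_{n-l},\qquad R_0:=R_0^\N.
$$

\begin{Lemma}[Free estimates]\label{lem_free}
\begin{enumerate}
\item[(a)] If $\alpha\cap\beta\ne\varnothing$, then
$\|G_\alpha U_0^nG_\beta\|\le C\langle n\rangle^{-\sigma}$.
\item[(b)] $\sum_{n\in\Z}\|G_\alpha U_0^n\varphi\|^2\le C\|\varphi\|^2$ for all
$\varphi\in\H$.
\item[(c)] For all $\alpha,\beta$, the operators $G_\alpha R_0^JG_\beta$ are bounded in
$\ell^2(\Z,\H)$ uniformly in $J$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For $\alpha=\beta$, decompose each weight according to the value of $x_i-x_j$ and
use the second bound of Assumption \ref{ass_D}. For $\alpha=\{2,3\}$ and
$\beta=\{1,2\}$, each factor $u_j^n$ with $j\ne2$ commutes with one of the two weights.
Hence
$$
\big\|1_{x_2-x_3=y}\,U_0^n\,1_{x_2-x_1=y'}\big\|
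=\big\|1_{x_2-x_3=y}\,u_2^n\,1_{x_2-x_1=y'}\big\|.
$$
At fixed $x_j$, $j\ne2$, the last operator is a single matrix element of $u^n$. So its
norm is at most $C\langle n\rangle^{-\sigma}$, and we sum over $y,y'$.

(b) By (a), convolution with $G_\alpha U_0^nG_\alpha$ is bounded in $\ell^2(\Z,\H)$. This
convolution is $\Phi\Phi^*$ for the map $\Phi\varphi:=(G_\alpha U_0^n\varphi)_n$.

(c) By (a), we may assume that $\alpha\cap\beta=\varnothing$. Then $G_\alpha(t)$ and
$G_\beta(t')$ commute. With $\widetilde f_t:=U_0^{-t}f_t$, we get
$$
\big|\langle G_\alpha R_0^JG_\beta f,g\rangle\big|
\le\sum_{t,t'}\big\|G_\alpha(t)\widetilde f_{t'}\big\|\,\big\|G_\beta(t')\widetilde g_t\big\|
\le C\|f\|\,\|g\|
$$
from the Cauchy--Schwarz inequality and (b).
\end{proof}

Let $\Gamma:=(\sum_\alpha G_\alpha^2)^{1/2}$ and let $\H_+\subset\H\subset\H_-$ be the
weighted spaces with norms $\|\varphi\|_\pm:=\|\Gamma^{\mp1}\varphi\|$. They are dual to
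each other through the inner product of $\H$, and adjoints refer to this duality. With
$\G:=\bigoplus_\alpha\H$, the map $G\varphi:=(G_\alpha\varphi)_\alpha$ is an isometry from
$\H_-$ to $\G$, and $G^*$ maps $\G$ onto $\H_+$. Lemma \ref{lem_free} says that
$$
R_0:\ell^2(\Z,\H_+)\to\ell^2(\Z,\H_-)
\quad\hbox{and}\quad
Z:\ell^2(\Z,\H_+)\to\H,\quad Z\eta:=\sum_nU_0^{-n}\eta_n,
$$
are bounded. We set $D:=Z^*Z=R_0+R_0^*-1$.

The letters $a,b$ denote partitions of $\{1,\dots,N\}$ into clusters. We write $b\le a$
if $b$ refines $a$, $a\vee b$ for the least upper bound, and $a_{\min},a_{\max}$ for the
extreme partitions. We write $\alpha\le a$ if $\alpha$ lies in a cluster of $a$. The set
$\supp a$ is the union of the pairs $\alpha\le a$, and
$|x|_a:=\max_{\{i,j\}\le a}|x_i-x_j|$. Keeping only the $v_\alpha$ with $\alpha\le a$
defines operators $W_a$, $U_a$ and $V_a$.

\begin{Lemma}[Cluster expansion]\label{lem_cluster}
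One has $V_a=\sum_{a_{\min}<b\le a}V^{[b]}$, where $V^{[b]}$ is translation invariant, does
not depend on $a$, and acts only on the walkers in $\supp b$. For each $r\ge0$, the matrix
$$
\big\langle|x-y|+|x|_b\big\rangle^r\,\big\|V^{[b]}(x,y)\big\|
$$
has bounded row and column sums. In the corresponding norm, $V^{[b]}$ is a power series
in $v$ that converges uniformly on bounded subsets of $\V$.
\end{Lemma}

\begin{proof}
Let $V^{[b]}$ be the sum of the terms of the Dyson series of $1-W^*$ whose pairs generate
the partition $b$. Consider a sequence of $k$ steps from $x$ to $y$ contributing to such a
term, and let $d_1,\dots,d_k$ be the diameters of the steps. Then
$|x-y|+|x|_b\le C\sum_jd_j$, so the weight is at most $C_r\prod_j\e^{\kappa d_j/2}$. The
weighted row and column sums at order $k$ are therefore at most
$C_r(C\|v\|)^k/k!$.
\end{proof}

In particular, $G_\gamma^{-1}V^{[b]}G_\gamma^{-1}$ is bounded if $\gamma\le b$, and
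$V_a\in\B(\H_-,\H_+)$. The Lippmann--Schwinger operators
$$
L_a:=1-V_aR_0,\qquad L:=L_{a_{\max}}
$$
are thus bounded in $\ell^2(\Z,\H_+)$ and norm continuous in $v$.

We now separate the total quasi-energy and quasi-momentum $p=(\theta,K)\in\T^{1+d}$ by
$$
\widehat f(p)(y_2,\dots,y_N):=\sum_{n,x}\e^{in\theta-iK\cdot x}f_n(x,x+y_2,\dots,x+y_N).
$$
The fibre space is $\K:=\ell^2(\Z^{d(N-1)},\C^{\nu^N})$, with weighted spaces $\K_\pm$.
Let $\chi_\tau$ be the characteristic function of $\{|x|_{a_{\max}}\le\tau\}$. It has
finite rank in $\K$. By Lemma \ref{lem_cluster}, the fibre $V(K)\in\B(\K_-,\K_+)$ is a
smooth function of $(v,K)$. The fibre of $R_0$ is
$$
R_0(p)=\sum_{n\ge0}\e^{in\theta}U_0(K)^n.
$$
If $h=\chi_\tau h$ and $\tau\ge1$, then Lemma \ref{lem_free}(a) gives
$\|U_0(K)^nh\|_-\le C\tau^s\langle n\rangle^{-\sigma}\|h\|$. Moreover, the $n$-th term of
the series has Lipschitz constant $O(n)$ in $p$. Hence
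\begin{equation}\label{eq_holder}
\big\|\big(R_0(p)-R_0(p')\big)\chi_\tau\big\|_{\B(\K_+,\K_-)}\le C\tau^s|p-p'|^\delta,
\end{equation}
and the same holds for $R_0(p)^*$. The bound $\|R_0(p)h\|_-\le C\|h\|_+$, known for a.e.\
$p$, therefore holds for all $p$. So $R_0(p)$, $D(p)$, $L_a(p)$ and their adjoints are
defined for every $p$, uniformly bounded and strongly continuous, and $D(p)\ge0$.

Finally, let $(R_ag)_n:=\sum_{l\ge0}U_a^lW_ag_{n-l}$.

\begin{Lemma}\label{lem_inv}
\begin{enumerate}
\item[(a)] The following are equivalent: $L_a$ is bounded below; $L_a$ is invertible;
$R_a$ is bounded from $\ell^2(\Z,\H_+)$ to $\ell^2(\Z,\H_-)$. In that case,
$R_a=R_0L_a^{-1}$ and
\begin{equation}\label{eq_smooth}
\sum_{n\in\Z}\|U_a^n\varphi\|_-^2\le C\|\varphi\|^2,\quad\varphi\in\H.
\end{equation}
\item[(b)] If $L_a$ is invertible, then $L_a(p)^{-1}$ exists for every $p$, and is
uniformly bounded and strongly continuous. For every $K$, the weakly continuous function
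$$
D_a(p):=\big(L_a(p)^{-1}\big)^*D(p)L_a(p)^{-1}
$$
has the Fourier series $\sum_{n\in\Z}\e^{in\theta}\,W_a(K)^*U_a(K)^nW_a(K)$.
\item[(c)] If $L$ is invertible for the system formed by each cluster of $a$ with at
least two walkers, then $L_a$ is invertible.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) On sequences vanishing for large negative $n$ we have $R_a^{-1}=R_0^{-1}-V_a$. On
such sequences, $1+V_aR_a$ is therefore the inverse of $L_a$, and
$R_a=R_0(1+V_aR_a)$. So $L_a$ is invertible if $R_a$ is bounded.

Conversely, let $L_a$ be bounded below and let $g$ have finite support in time. Put
$\eta:=(1+V_aR_a)g$ and $\psi:=R_ag=R_0\eta$. For large $m$,
$$
\big(L_a1_{n\le m}\eta\big)_n=g_n-1_{n>m}V_aU_0^{n-m}\psi_m.
$$
Since $\|\psi_m\|\le\sum_n\|g_n\|$, Lemma \ref{lem_free}(b) bounds the right-hand side in
$\ell^2(\Z,\H_+)$ uniformly in $m$. Hence $\eta\in\ell^2(\Z,\H_+)$, and $L_a\eta=g$ gives
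$\|\eta\|\le C\|g\|$. Thus $R_a$ is bounded.

The operator $R_aW_a^*$ is the convolution with $1_{l\ge0}U_a^l$. Adding its adjoint, we
obtain \eqref{eq_smooth} as in Lemma \ref{lem_free}(b).

(b) The operators $L_a(p)$ and $L_a(p)^*$ are uniformly bounded below for a.e.\ $p$,
hence for all $p$ by strong continuity. This gives the first claim. With $g,\eta,\psi$ as
above,
$$
\|ZL_a^{-1}g\|=\lim_{n\to\infty}\|\psi_n\|=\Big\|\sum_lU_a^{-l}W_ag_l\Big\|.
$$
This identifies the Fourier coefficients for a.e.\ $K$, and then for all $K$ by
continuity.

(c) For $\alpha,\beta\le a$, convolution with $1_{l\ge0}G_\alpha U_a^lG_\beta$ is bounded.
If $\alpha$ and $\beta$ lie in the same cluster, this follows from (a) for that cluster.
Otherwise, the proof of Lemma \ref{lem_free}(c) applies, with \eqref{eq_smooth} for the
two clusters. Since $W_aV_a=-V_a^*$, it follows from Lemma \ref{lem_cluster} that
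$V_aR_aV_a$ is bounded from $\ell^2(\Z,\H_-)$ to $\ell^2(\Z,\H_+)$. Hence
$R_a=R_0+R_0(V_a+V_aR_aV_a)R_0$ is bounded.
\end{proof}

%--------------------------------------------------------------------------------------
\section{Connected operators}\label{sec_conn}
%--------------------------------------------------------------------------------------

In this section, we prove a Fredholm estimate for $L(p)$. The difficulty is that
$\|G_\alpha U_0^nG_\beta\|$ does not decay at all for disjoint pairs, so that $R_0$ is not
a norm limit of its truncations in time. We show that decay is recovered in any chain of
collisions in which each waiting time is bridged by some walker.

All constants in this section depend on $v$ only through upper bounds for $\|v\|$ and for
the norms of the inverses assumed to exist. The exponents $\delta$ do not depend on $v$.

We work in $\ell^2(\Z,\G)$, viewed as a space of vector-valued functions of
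$(n,x)\in\Z^{1+dN}$. Put $A^J:=GR_0^JG^*$ and $A:=A^\N$. Let $P_a$ be the projection onto
the components $\alpha\le a$, and let $\chi_\tau^a$ be the characteristic function of
$\{|x|_a\le\tau\}$. For $\zeta\in\R^{1+dN}$, we write
$B^\zeta:=\e^{i\zeta\cdot(n,x)}B\,\e^{-i\zeta\cdot(n,x)}$.

\begin{Definition}\label{def_local}
Let $a\ne a_{\min}$. A bounded operator $B=P_aBP_a$ in $\ell^2(\Z,\G)$ is
\emph{$a$-local} if, for some $C,\delta>0$,
\begin{enumerate}
\item[(i)] $B$ is a convolution in time with a translation invariant kernel $B(l)$, and
the entries of $U_0^{-t}B(t-t')U_0^{t'}$ act only on the walkers in $\supp a$;
\item[(ii)] $\|B-\chi_\tau^aB\chi_\tau^a\|\le C\tau^{-\delta}$ for $\tau\ge1$;
\item[(iii)] $\|B^\zeta-B\|\le C|\zeta|^\delta$ for all $\zeta$.
\end{enumerate}
A \emph{word} is a product $B_0AB_1A\cdots AB_m$ with $m\ge0$ and $B_j$ $a_j$-local. Its
\emph{type} is $a_0\vee\dots\vee a_m$. The word is \emph{closed} if
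$$
\bigcup_{k<j}\supp a_k\quad\hbox{meets}\quad\bigcup_{k\ge j}\supp a_k
\qquad\hbox{for each }j=1,\dots,m.
$$
\end{Definition}

The last condition in (i) says that, after conjugation by $(f_n)\mapsto(U_0^{-n}f_n)$, $B$
commutes with all operators on the other walkers. It is thus stable under products and
inverses.

Condition (iii) is used as follows. Let $\phi\ge0$ be a Schwartz function of integral one
whose Fourier transform is supported in the unit ball. Then
$\int\d\zeta\,\phi(\zeta)B^{\zeta/\tau}$ has norm at most $\|B\|$ and differs from $B$ by
$O(\tau^{-\delta})$. It has \emph{width} $\tau$, meaning that it only couples points of
$\Z^{1+dN}$ at distance at most $\tau$. Averaging only over the time component of $\zeta$
gives an approximation that still satisfies (i) and has $B(l)=0$ for $|l|>\tau$.

\begin{Lemma}[Closed words]\label{lem_word}
A closed word of type $a$ is $a$-local.
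\end{Lemma}

\begin{proof}
Let $M=B_0A\cdots AB_m$ with $m\ge1$, and let $M_\Lambda$ be obtained by replacing each
$A$ with $A^{[0,\Lambda]}$. The main point is the estimate
\begin{equation}\label{eq_tail}
\|M-M_\Lambda\|\le C\Lambda^{-\delta},
\end{equation}
which it suffices to prove for large $\Lambda$.

\emph{Step 1: a gap between time scales.} Fix $\rho\ge2$ with
$\rho(\sigma-1)\ge2m+2s+2$. Define $\tau_0<\dots<\tau_m=\Lambda$ by
$\tau_{k+1}=\tau_k^\rho$, and split each $A$ according to the intervals
$$
[0,\tau_0],\quad(\tau_0,\tau_1],\ \dots,\ (\tau_{m-1},\tau_m],\quad(\tau_m,\infty).
$$
Then $M-M_\Lambda$ is the sum of the terms in which the last interval occurs. In such a
term, one of the $m$ middle intervals does not occur. Call it $(\tau,\tau^\rho]$. Each
factor $A^J$ is then either \emph{short}, with $J\subset[0,\tau]$, or \emph{long}, with
$J\subset(\tau^\rho,\infty)$, and at least one is long. Since $\tau\ge\Lambda^{\rho^{-m}}$,
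it suffices to show that the term is $O(\tau^{-\delta})$.

All the $A^J$ are uniformly bounded. At the cost of an error $O(\tau^{-\delta})$, we may
therefore assume that $B_k=\chi_\tau^{a_k}B_k\chi_\tau^{a_k}$ and that $B_k(l)=0$ for
$|l|>\tau$.

\emph{Step 2: a walker that collides twice.} The long factors cut $\{0,\dots,m\}$ into
blocks of consecutive indices. Since $M$ is closed, there exist $i<j$ in different blocks
such that $\supp a_i$ meets $\supp a_j$. Choose them with $j-i$ minimal. Any other two
indices of $\{i,\dots,j\}$ lying in different blocks then have disjoint supports. It is
enough to estimate the part $B_i\cdots B_j$ of our term.

In this part, expand each $B_k$ and each short factor into single time lags and single
matrix entries. This gives $O(\tau^{2m+1})$ operators. Fix one of them, and conjugate it by
$(f_n)\mapsto(U_0^{-n}f_n)$. An entry of $A^J$ then has the kernel
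$1_J(t-t')G_\alpha(t)G_\beta(t')$. We attach each of these two weights to the neighbouring
factor $B_k$. In this way $B_k$ becomes a uniformly bounded operator $F_k$ acting only on
the walkers in $\supp a_k$. The kernel of our operator takes the form
$$
k(t,t')=\sum_{t_1,\dots,t_r}c(t,t_1,\dots,t_r,t')\,
F_iE\,Q_1(t_1)\cdots Q_r(t_r)\,E'F_j.
$$
Here $F_iE$ is the product over the first block and is determined by $t$, while $E'F_j$ is
the product over the last block and is determined by $t'$. The $Q_k(t_k)$ are the products
over the $r\ge0$ intermediate blocks, each of which has one free time. The coefficient
$c\in\{0,1\}$ expresses the constraints from the long factors, and vanishes unless
$t-t'\ge\tau^\rho/2$. By the disjointness of supports,
$$
k(t,t')=E'\,F_iF_j\,E\sum_{t_1,\dots,t_r}c\,Q_1(t_1)\cdots Q_r(t_r).
$$

Each $Q_k(t_k)$ begins with a weight $G_{\alpha_k}(t_k)$ and ends with a weight
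$G_{\beta_k}(t_k-l_k)$, with $l_k$ fixed, and different $Q_k$ act on different walkers.
The matrix element of the last sum between $\varphi$ and $\varphi'$ is therefore at most
$$
C\sum_{t_1,\dots,t_r}\Big\|\prod_kG_{\beta_k}(t_k-l_k)\varphi\Big\|\,
\Big\|\prod_kG_{\alpha_k}(t_k)\varphi'\Big\|\le C\|\varphi\|\,\|\varphi'\|,
$$
by the Cauchy--Schwarz inequality and repeated use of Lemma \ref{lem_free}(b).

Next, $F_iF_j$ contains a factor $\chi_\tau^{a_i}U_0^n\chi_\tau^{a_j}$ with
$|n-(t-t')|\le2\tau$. Choose $\alpha\le a_i$ and $\beta\le a_j$ containing a common
walker. Since $\chi_\tau^{a_i}\le C\tau^sG_\alpha$ and $\chi_\tau^{a_j}\le C\tau^sG_\beta$,
Lemma \ref{lem_free}(a) gives
$$
\|k(t,t')\|\le C\tau^{2s}\,|t-t'|^{-\sigma}\,1_{t-t'\ge\tau^\rho/2}.
$$
By the Schur test, $B_i\cdots B_j$ has norm at most
$C\tau^{2m+1+2s-\rho(\sigma-1)}\le C\tau^{-1}$. This proves \eqref{eq_tail}.

\emph{Step 3: conclusion.} Condition (i) holds for the $B_k$ and for $P_aAP_a$, hence for
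$M$. Since $\widehat u$ is smooth,
$\|(A^{[0,\Lambda]})^\zeta-A^{[0,\Lambda]}\|\le C\Lambda^2|\zeta|$. Together with
\eqref{eq_tail} for $\Lambda=|\zeta|^{-1/4}$, this gives (iii).

For (ii), take $\Lambda=\tau^{1/4}$. Up to $O(\tau^{-\delta})$, we can replace $M$ by
$M_\Lambda$, replace each factor by an operator of width $\tau$, and put $\chi_\tau^{a_k}$
on both sides of the $k$-th local factor. A non-zero matrix element of the resulting
product comes from a chain of steps of length at most $\tau$ that visits each of the sets
$\{|x|_{a_k}\le\tau\}$. Both ends of the chain then satisfy $|x|_a\le C\tau$.
\end{proof}

We now sum the collisions inside subsystems to all orders. For each $b\ne a_{\min}$,
choose $\gamma\le b$ and let $Y^{[b]}$ be the operator in $\G$ whose only non-zero entry is
$G_\gamma^{-1}V^{[b]}G_\gamma^{-1}$, in position $(\gamma,\gamma)$. It is $b$-local by Lemma
\ref{lem_cluster}. With $Y_a:=\sum_{b\le a}Y^{[b]}$, we have $V_a=G^*Y_aG$. Here and below,
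sums over partitions omit $a_{\min}$.

The operator $L_a=1-G^*(Y_aGR_0)$ is invertible if and only if $1-Y_aA$ is. In that case
$T_a:=(1-Y_aA)^{-1}Y_a$ satisfies
$$
T_a=Y_a+Y_aAT_a=Y_a+T_aAY_a.
$$
If $L_b$ is invertible for all $b\le a$, we define $T^{[b]}$ for $b\le a$ recursively by
$T_b=\sum_{b'\le b}T^{[b']}$. Then
\begin{equation}\label{eq_mobius}
T^{[a]}=Y^{[a]}+\sum_{b\vee b'=a}Y^{[b]}AT^{[b']}
=Y^{[a]}+\sum_{b\vee b'=a}T^{[b']}AY^{[b]},
\end{equation}
since both right-hand sides satisfy the same recursion. We write
$T_{<a}:=\sum_{b<a}T^{[b]}$.

\begin{Lemma}\label{lem_T}
If $L_b$ is invertible for all $b\le a$, then $T^{[a]}$ is a finite sum of words of type
$a$.
\end{Lemma}

\begin{proof}
We argue by induction on $a$, and write $\equiv$ for equality modulo finite sums of words
of type $a$. By \eqref{eq_mobius} and the induction hypothesis,
$$
M:=(1-Y_aA)T^{[a]}\equiv0,\qquad M':=T^{[a]}(1-AY_a)\equiv0.
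$$
Since $(1-Y_aA)^{-1}=1+T_{<a}A+T^{[a]}A$, we get $T^{[a]}\equiv T^{[a]}AM$. Similarly,
$T^{[a]}\equiv M'AT^{[a]}$. The operators $B:=MAM$ and $B':=M'AM'$ are sums of closed
words, so they are $a$-local. Iterating the two relations gives
\begin{equation}\label{eq_iter}
T^{[a]}\equiv B'AT^{[a]}\equiv B'AT^{[a]}AB\equiv B'AX,
\qquad X:=(1-Y_aA)^{-1}B=B+T_aAB.
\end{equation}
It remains to show that $B'AX$ is $a$-local. Condition (i) holds because only $P_aAP_a$
enters this operator, and (ii) is inherited from the outer factors $B'$ and $B$.

To prove (iii), note that a word of type $a$ ending with an $a$-local factor is closed.
This has two consequences. First, the first relation in \eqref{eq_iter} gives
$X=B''+B'AT^{[a]}AB$ with $B''$ $a$-local. Second, if $E$ is $b$-local with $b\le a$ and
$F$ is $a$-local, then
$$
\big((EA)^\zeta-EA\big)F=(EAF)^\zeta-EAF-(EA)^\zeta(F^\zeta-F)=O(|\zeta|^\delta).
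$$
Taking $F=B''$ and $F=B'$, we find that
\begin{equation}\label{eq_EA}
\big((EA)^\zeta-EA\big)X=O(|\zeta|^\delta).
\end{equation}
Now
$$
(1-Y_aA)^\zeta(X^\zeta-X)=B^\zeta-B+\big((Y_aA)^\zeta-Y_aA\big)X,
$$
so \eqref{eq_EA} with $E=Y^{[b]}$ gives $X^\zeta-X=O(|\zeta|^\delta)$. Combining this with
\eqref{eq_EA} for $E=B'$, we obtain (iii) for $B'AX$.
\end{proof}

\begin{Theorem}[Fredholm estimate]\label{thm_conn}
Suppose that $L_a$ is invertible for all $a\ne a_{\max}$. Then, for all $p\in\T^{1+d}$,
$\tau\ge1$ and $\eta\in\K_+$,
\begin{equation}\label{eq_conn}
\|(1-\chi_\tau)\eta\|_+\le C\big(\|L(p)\eta\|_++\tau^{-\delta}\|\eta\|_+\big),
\end{equation}
with $C$ locally uniform in $v$. In particular, $L(p)$ has finite-dimensional kernel and
closed range. If $(v_m,p_m)\to(v,p)$, $(\eta_m)$ is bounded in $\K_+$ and
$L(v_m,p_m)\eta_m\to0$, then a subsequence of $(\eta_m)$ converges in norm to an element
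of $\ker L(v,p)$.
\end{Theorem}

\begin{proof}
Let $a=a_{\max}$. Summing \eqref{eq_mobius} over the other partitions, we get
$$
B:=Y_a+T_{<a}AY_a-T_{<a}=Y^{[a]}+\sum_{b\vee b'=a,\ b'<a}T^{[b']}AY^{[b]}.
$$
By Lemma \ref{lem_T}, this is a sum of words of type $a_{\max}$. Such a word is closed,
because partitions with disjoint non-empty supports cannot generate $a_{\max}$. So $B$ is
$a_{\max}$-local. Now
$$
\big(1+G^*T_{<a}GR_0\big)L=1-G^*BGR_0.
$$
Multiplying by $1-\chi_\tau$ on the left and passing to the fibres gives \eqref{eq_conn}
for a.e.\ $p$. By strong continuity it holds for all $p$. The other claims follow since
$\chi_\tau$ has finite rank.
\end{proof}

%--------------------------------------------------------------------------------------
\section{Wave operators and scattering operator}\label{sec_wave}
%--------------------------------------------------------------------------------------

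In this section, we show that bound states and resonances are the only obstructions to
the unitarity of the wave operators.

If $0\ne\eta\in\ker L(p)$, then $\psi:=R_0(p)\eta\in\K_-$ satisfies $V(K)\psi=\eta$ and
$U(K)\psi=\e^{-i\theta}\psi$. We call $\psi$ a bound state if it belongs to $\K$, and a
resonance otherwise. Let $\mathcal R_N$ be the set of $v\in\V$ such that $\ker L(p)=\{0\}$
for all $p$, in each of the systems of $2,\dots,N$ walkers. We put $\mathcal R_1:=\V$.

\begin{Theorem}[Wave operators]\label{thm_wave}
The set $\mathcal R_N$ is open, and for $v\in\mathcal R_N$ the following holds.
\begin{enumerate}
\item[(a)] $L$ is invertible, and $\sum_n\|G_\alpha U^n\varphi\|^2\le C\|\varphi\|^2$ for all
$\alpha$ and all $\varphi\in\H$.
\item[(b)] The resolvents $(1-r\e^{i\theta}U(K))^{-1}$, $0\le r<1$, are uniformly bounded
in $\B(\K_+,\K_-)$. For every $p$, they converge strongly to $R_0(p)L(p)^{-1}W(K)^*$ as
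$r\nearrow1$. For every $K$, the spectrum of $U(K)$ is purely absolutely continuous.
\item[(c)] The wave operators $\Omega_\pm:=\slim_{n\to\pm\infty}U^{-n}U_0^n$ exist and are
unitary, $U=\Omega_\pm U_0\Omega_\pm^*$, and the scattering operator is given by
$$
\Omega_+^*\Omega_-=1+ZL^{-1}VZ^*.
$$
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) We show by induction that $v\in\mathcal R_N$ if and only if $L$ is invertible for
$2,\dots,N$ walkers. This also proves that $\mathcal R_N$ is open. Invertibility implies
$v\in\mathcal R_N$ by Lemma \ref{lem_inv}(b). Conversely, let $v\in\mathcal R_N$. By the
induction hypothesis and Lemma \ref{lem_inv}(c), Theorem \ref{thm_conn} applies. Its last
assertion and the compactness of $\T^{1+d}$ show that $L(p)$ is bounded below uniformly in
$p$. Lemma \ref{lem_inv}(a) now gives the claim.

(b) The function $\theta\mapsto R_0(p)L(p)^{-1}W(K)^*$ is bounded and strongly continuous.
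By Lemma \ref{lem_inv}(a) and continuity in $K$, its Fourier series is
$\sum_{n\ge0}\e^{in\theta}U(K)^n$. The resolvent is therefore its Poisson integral. In
particular, the spectral measures of vectors in $\K_+$ have bounded densities.

(c) Let $\psi_n:=U^n\psi_0$. By (a), $\eta:=V\psi$ belongs to $\ell^2(\Z,\H_+)$, and
\eqref{eq_motion} gives
\begin{equation}\label{eq_tele}
U_0^{-n}\psi_n-U_0^{-m}\psi_m=Z1_{(m,n]}\eta.
\end{equation}
So $U_0^{-n}U^n$ converges strongly as $n\to\pm\infty$. The same argument applies to
$U^{-n}U_0^n$, whose increments are $U^{-n}V^*U_0^n$. The two limits are inverse to each
other and intertwine $U$ and $U_0$. Finally, take $\psi_0=\Omega_-\varphi$ and let
$m\to-\infty$ in \eqref{eq_tele}. We get $\psi=Z^*\varphi+R_0\eta$, so that
$L\eta=VZ^*\varphi$. Letting also $n\to\infty$ gives
$\Omega_+^*\Omega_-\varphi=\varphi+Z\eta$.
\end{proof}

\begin{Remark}[Weak limit theorem]\label{rem_weak}
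Let $X$ be the position operator of the $N$ walkers. The mean ergodic theorem, applied in
momentum space, shows that $U_0^{-n}XU_0^n/n$ converges on the domain of $X$ to a bounded
velocity operator $\mathsf v$ (compare \cite{GJS}). For $v\in\mathcal R_N$ and
$f\in C_0(\R^{dN})$, Theorem \ref{thm_wave}(c) then gives
$$
\slim_{n\to\infty}U^{-n}f(X/n)U^n=\Omega_+f(\mathsf v)\Omega_+^*.
$$
\end{Remark}

%--------------------------------------------------------------------------------------
\section{Generic absence of bound states and resonances}\label{sec_gen}
%--------------------------------------------------------------------------------------

In this section, we prove the main theorem. We suppose from now on that Assumption
\ref{ass_F} holds. For two walkers, the symmetric and the antisymmetric subspace of a
fibre are called its two \emph{sectors}. They are invariant under $D(p)$ and $L(p)$.

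\begin{Lemma}\label{lem_D}
\begin{enumerate}
\item[(a)] For every $N$ and $p$, one has $\ker L(p)\subset\ker D(p)$.
\item[(b)] For $N=2$ and every $p$, $D(p)$ has infinite rank on each sector.
\item[(c)] Let $N=2$, and let $\varphi\in\K_-$ have a non-zero component in a given sector.
Then each finitely supported vector of that sector is equal to $w(K)\varphi$ for some pair
operator $w$ of finite range.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $\eta\in\ker L(p)$ and $\psi:=R_0(p)\eta$, so that $\eta=V(K)\psi$. The identity
$V+V^*=V^*V$ extends to $\K_-$ by density. Hence
$$
\langle D(p)\eta,\eta\rangle=2\,\mathrm{Re}\langle\psi,V(K)\psi\rangle-\|V(K)\psi\|^2=0,
$$
and the claim follows from $D(p)\ge0$.

(b) In momentum space, $U_0(K)$ is the multiplication by
$\widehat u(k)\otimes\widehat u(K-k)$, and the exchange of the walkers sends $k$ to $K-k$.
Let $h$ be finitely supported. Up to a constant factor, $\langle D(p)h,h\rangle$ is the
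value at $\e^{-i\theta}$ of the continuous density of the spectral measure of $h$. By
Assumption \ref{ass_F} and the coarea formula,
$$
\langle D(p)h,h\rangle\ge c\int_\Sigma\big|\langle\widehat h(k),e_1(k)\otimes e_2(k)\rangle\big|^2,
\qquad c>0,
$$
where $\Sigma$ is a small piece of the level hypersurface of $\omega_1+\omega_2$ through
$k_0$. After passing to a smaller piece, $\Sigma$ is disjoint from $K-\Sigma$. A
trigonometric polynomial $\widehat h$ in either sector can then take arbitrary values at
any finite set of points of $\Sigma$. So the form on the right has infinite rank on each
sector.

(c) Let $h$ be the given vector. Choose a finitely supported $e$ in the sector with
$\langle\varphi,e\rangle=1$. Take a translation invariant operator of finite range whose
fibre at $K$ is $\langle\,\cdot\,,e\rangle h$, and average it over the exchange of the
walkers. This does not change the fibre at $K$.
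\end{proof}

A bound state or resonance thus solves the overdetermined equation $\LL(p)\eta=0$, where
$$
\LL(p):\K_+\to\K_+\oplus\K_-,\qquad\LL(p)\eta:=\big(L(p)\eta,D(p)\eta\big).
$$
For $v\in\mathcal R_{N-1}$, the estimate \eqref{eq_conn} shows that $\LL(p)$ has closed
range.

In the next two lemmas, $N\ge3$, $v\in\mathcal R_{N-1}$, and $p$ is fixed and omitted from
the notation. For a pair $\alpha$, let $a(\alpha)$ be the partition into $\alpha$ and its
complement. The operator $L_{a(\alpha)}$ is invertible by Lemma \ref{lem_inv}. Let
$S_\alpha$ be the unitary operator in $\K$ that translates both walkers of $\alpha$ by
$(1,0,\dots,0)$. Given $\varphi\in\K_-$ and a pair operator $w$ of finite range, we set
\begin{equation}\label{eq_def}
\eta_\alpha:=L_{a(\alpha)}^{-1}w_\alpha\varphi,\qquad
g_m:=\sum_\alpha S_\alpha^mw_\alpha\varphi,\qquad
\xi_m:=\sum_\alpha S_\alpha^m\eta_\alpha.
\end{equation}

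\begin{Lemma}[Separating a pair]\label{lem_sep}
As $m\to\infty$, $g_m$ and $\xi_m$ tend weakly to zero in $\K_+$, and
$$
\|L\xi_m-g_m\|_+\to0,\qquad
\langle D\xi_m,\xi_m\rangle\to\sum_\alpha\langle D\eta_\alpha,\eta_\alpha\rangle.
$$
\end{Lemma}

\begin{proof}
Let $\K_+^\alpha\subset\K_+$ be defined like $\K_+$, but with the pairs $\beta\le a(\alpha)$
only. It contains $w_\alpha\varphi$ and
$\eta_\alpha=w_\alpha\varphi+V_{a(\alpha)}R_0\eta_\alpha$. The operator $S_\alpha$ is
isometric in $\K_+^\alpha$ and commutes with $U_0$ and $V_{a(\alpha)}$. For
$\eta\in\K_+^\alpha$ and $\eta'\in\K_+^{\beta}$, we claim that $S_\alpha^m\eta\to0$ weakly and
\begin{align}
G_\gamma R_0S_\alpha^m\eta&\to0\quad\hbox{if $\gamma\not\le a(\alpha)$},\label{eq_sep1}\\
\langle DS_\alpha^m\eta,S_\beta^m\eta'\rangle&\to0\quad\hbox{if $\beta\ne\alpha$}.
\label{eq_sep2}
\end{align}
By density, we may assume that $\eta$ and $\eta'$ are finitely supported. The weak
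convergence is then clear. Expand $R_0$ and $D$ in powers $U_0^n$. For fixed $n$, each term
in \eqref{eq_sep1} and \eqref{eq_sep2} tends to zero. Indeed, $\gamma$ contains exactly one
walker of $\alpha$, and $S_\beta^{-1}S_\alpha$ is, up to a phase, a non-trivial translation
of the relative coordinates.

It remains to bound the terms by $C\langle n\rangle^{-\sigma}$ uniformly in $m$. We use
Lemma \ref{lem_free}(a) and the fact that $G_\alpha^{-1}S_\alpha^m\eta$ is bounded in $\K$.
This settles \eqref{eq_sep1}, and also \eqref{eq_sep2} when $\beta$ meets $\alpha$. If
$\beta$ is disjoint from $\alpha$, then $G_\alpha^{-1}S_\beta^m\eta'$ is bounded too, and we
use $G_\alpha U_0^nG_\alpha$. The claim is proved.

Now
$$
L\xi_m-g_m=-\sum_\alpha\big(V-V_{a(\alpha)}\big)R_0S_\alpha^m\eta_\alpha.
$$
Each term $V^{[b]}$ of $V-V_{a(\alpha)}$ involves a pair $\gamma\le b$ with
$\gamma\not\le a(\alpha)$, and $V^{[b]}G_\gamma^{-1}\in\B(\K,\K_+)$. So the first limit
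follows from \eqref{eq_sep1}. The second follows from \eqref{eq_sep2}, since the diagonal
terms do not depend on $m$.
\end{proof}

\begin{Lemma}[The separated pair radiates]\label{lem_rad}
Let $\alpha=\{1,2\}$ and $0\ne\varphi\in\K_-$. Then $w$ can be chosen in \eqref{eq_def} so
that $\langle D\eta_\alpha,\eta_\alpha\rangle>0$.
\end{Lemma}

\begin{proof}
Choose $\Pi:=1_{|x_1-x_2|\le\tau}$ with $\Pi\varphi\ne0$. Note that $\Pi\varphi\in\K$, and
that $\Pi$ has finite rank in the two-particle fibre $\K^{(2)}$. Let $D^{(2)}(p')$ be the
operator $(L(p')^{-1})^*D(p')L(p')^{-1}$ of the two-particle system. For a pair operator
$w=w\Pi$ of finite range, put
$$
E_w(p'):=w(K')^*D^{(2)}(p')w(K'),\qquad p'=(\theta',K').
$$
This is a continuous function with values in the non-negative matrices on
$\Pi\K^{(2)}$. By Lemma \ref{lem_D}(b), $D^{(2)}(p')$ is non-zero on each sector. So Lemma
\ref{lem_D}(c) gives, for each $p'$ and each unit vector $e\in\Pi\K^{(2)}$, some $w$ with
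$\langle E_w(p')e,e\rangle>0$. By compactness, there exist $w^1,\dots,w^k$ and $c>0$ such
that
\begin{equation}\label{eq_pos}
\sum_jE_{w^j}(p')\ge c\,\Pi\quad\hbox{for all $p'$.}
\end{equation}

Write $\K=\K^{(2)}\otimes\h^{\otimes(N-2)}$. In the second factor, let $W'$ be the collision
step, $U'=\e^{-i\Theta}$ the walk, and $P$ the total quasi-momentum of the walkers
$3,\dots,N$. For $N=3$, we have $W'=1$ and $U'=u$. A translation invariant operator $B$ on
the walkers $1,2$ acts in $\K$ as $B(K-P)$. Since $U_{a(\alpha)}$ and $W_{a(\alpha)}$ are
tensor products, it follows that
$$
w_\alpha^*D_{a(\alpha)}(\theta,K)w_\alpha=W'^*E_w(\theta-\Theta,K-P)W'.
$$
Indeed, both sides are weakly continuous in $\theta$, and by Lemma \ref{lem_inv}(b) they
have the same Fourier coefficients. The expectation of the left-hand side in $\Pi\varphi$
is $\langle D\eta_\alpha,\eta_\alpha\rangle$. By \eqref{eq_pos}, the sum of these numbers
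over $w=w^1,\dots,w^k$ is at least $c\|\Pi\varphi\|^2>0$.
\end{proof}

We write $\partial_fV$ for the derivative of $V$ with respect to $v$ in the direction
$f\in\V$.

\begin{Lemma}[Infinite codimension]\label{lem_rank}
Let $N\ge2$, $v\in\mathcal R_{N-1}$, $0\ne\eta\in\ker L(p)$ and $\psi:=R_0(p)\eta$. Then the
real-linear map
$$
\V\ni f\mapsto\big(\partial_fV(K)\psi,0\big)\in(\K_+\oplus\K_-)/\Ran\LL(p)
$$
has infinite rank.
\end{Lemma}

\begin{proof}
Suppose that the rank is finite. Then all the vectors $(\partial_fV\psi,0)$ lie in a closed
complex subspace $\mathcal M\supset\Ran\LL$ with $\dim(\mathcal M/\Ran\LL)<\infty$. The
vector $\varphi:=W^*\psi\in\K_-$ is non-zero, and Duhamel's formula gives
$$
\partial_fV\psi=-i\int_0^1\d t\,W(t)^*\sum_\alpha f_\alpha(t)W(t)\varphi.
$$
The operators $W(t)$ and $W(t)^*$ are norm continuous in $\K_\pm$. Letting $f$ concentrate
at $t=0$ and taking complex linear combinations, we get
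\begin{equation}\label{eq_M}
\Big(\sum_\alpha w_\alpha\varphi,0\Big)\in\mathcal M
\quad\hbox{for every pair operator $w$ of finite range.}
\end{equation}

Let $N=2$. By \eqref{eq_M} and Lemma \ref{lem_D}(c), $\mathcal M$ contains $(g,0)$ for all
$g$ in one sector of $\K_+$. It thus contains $(0,D\xi)=\LL\xi-(L\xi,0)$ for all $\xi$ in
that sector. By Lemma \ref{lem_D}(a), no non-zero vector $(0,h)$ belongs to $\Ran\LL$. So
$D$ has finite rank on the sector, contrary to Lemma \ref{lem_D}(b).

Let $N\ge3$, and take $w$ as in Lemma \ref{lem_rad}. The product of $w$ with a translation
of the pair is again a pair operator of finite range. So $(g_m,0)\in\mathcal M$ by
\eqref{eq_M}. This sequence tends weakly to zero and $\mathcal M/\Ran\LL$ has finite
dimension, so its distance to $\Ran\LL$ tends to zero. Hence there exist
$\xi_m'\perp\ker\LL$ with
$$
\|L\xi_m'-g_m\|_+\to0,\qquad\|D\xi_m'\|_-\to0,
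$$
and $\xi_m'\to0$ weakly because $\LL$ has closed range. By Lemma \ref{lem_sep},
$\xi_m-\xi_m'\to0$ weakly and $L(\xi_m-\xi_m')\to0$. Theorem \ref{thm_conn} then gives
$\|\xi_m-\xi_m'\|_+\to0$, so that $D\xi_m\to0$. It follows from Lemma \ref{lem_sep} that
$\sum_\alpha\langle D\eta_\alpha,\eta_\alpha\rangle=0$. Since $D\ge0$, this contradicts
Lemma \ref{lem_rad}.
\end{proof}

We can now prove the main result. The statement in the introduction is the case
$\mathcal E=\{0\}$, the value $\lambda=0$ being trivial there. One can also take for
$\mathcal E$ the space of all constant interactions of finite range.

\begin{Theorem}[Generic unitary equivalence]\label{thm_main}
Suppose that Assumptions \ref{ass_D} and \ref{ass_F} hold, and let $\mathcal E\subset\V$ be
a subspace of at most countable dimension. Then there is a dense $G_\delta$ set of
$v\in\V$ such that
$$
\lambda v+v_0\in\mathcal R_N\quad\hbox{for all $N\ge2$, $\lambda\in\R\setminus\{0\}$ and
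$v_0\in\mathcal E$.}
$$
For all these interactions, the conclusions of Theorem \ref{thm_wave} and Remark
\ref{rem_weak} hold for every $N$. In particular, there is no bound state at any total
quasi-momentum, and the wave operators are unitary in the bosonic and in the fermionic
Fock space.
\end{Theorem}

\begin{proof}
The set $(\R\setminus\{0\})\times\mathcal E$ is a countable union of compact sets
$\mathcal P$, each contained in a finite-dimensional space. Fix one of them and put
$$
\mathcal O_N:=\{v\in\V\mid\lambda v+v_0\in\mathcal R_N\hbox{ for all }(\lambda,v_0)\in\mathcal P\}.
$$
These sets are open by Theorem \ref{thm_wave}, and $\mathcal O_1=\V$. By Baire's theorem,
it suffices to show that $\mathcal O_N$ is dense in $\mathcal O_{N-1}$.

Let $v_*\in\mathcal O_{N-1}$. Write $q=(\lambda,v_0,p)\in\mathcal P\times\T^{1+d}$, and let
$\LL(v,q)$ be the operator $\LL(p)$ for the interaction $\lambda v+v_0$. Choose a closed ball
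$\mathcal B\subset\mathcal O_{N-1}$ around $v_*$ on which \eqref{eq_conn} holds uniformly in
$(v,q)$. We call $(v,q,\eta)$ a \emph{solution} if $v\in\mathcal B$, $\|\eta\|_+=1$ and
$\LL(v,q)\eta=0$. By Lemma \ref{lem_D}(a), a point of $\mathcal B$ lies outside
$\mathcal O_N$ exactly when it is the first component of a solution. By Theorem
\ref{thm_conn}, the projection from the set of solutions to $\mathcal B$ is proper.

For a solution $(v',q',\eta')$, \eqref{eq_conn} gives
$\|(1-\chi_\tau)\eta'\|_+\le C\tau^{-\delta}$. We combine this with \eqref{eq_holder},
taking for $\tau$ a small negative power of $|q-q'|$, and we use the smoothness of $V$. This
gives an exponent $\varepsilon\in(0,1)$, independent of the solution, such that
\begin{equation}\label{eq_eps}
\big\|\big(\LL(v',q)-\LL(v',q')\big)\eta'\big\|\le C|q-q'|^\varepsilon.
\end{equation}

Fix a solution $(v_*,q_*,\eta_*)$. Put $\LL_*:=\LL(v_*,q_*)$ and $\psi_*:=R_0(p_*)\eta_*$,
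and let $\Pi$ be the orthogonal projection of $\K_+$ onto $\ker\LL_*$. The pairs
$(q,\Pi\eta)$ lie in a real manifold of some finite dimension $k$. By Lemma
\ref{lem_rank}, there is a subspace $F\subset\V$ of finite dimension larger than
$k/\varepsilon$ such that
\begin{equation}\label{eq_F}
(\partial_fV\psi_*,0)\notin\Ran\LL_*\quad\hbox{for all $f\in F\setminus\{0\}$.}
\end{equation}
We claim that there is a closed neighbourhood $\mathcal N$ of $(v_*,q_*,\eta_*)$ such that
any two solutions in $\mathcal N$ with $v-v'\in F$ satisfy
\begin{equation}\label{eq_graph}
\|v-v'\|\le C\big(|q-q'|^\varepsilon+\|\Pi(\eta-\eta')\|_+\big).
\end{equation}

If not, there are two sequences of solutions converging to $(v_*,q_*,\eta_*)$ with
$0\ne v_m-v_m'\in F$ and
$|q_m-q_m'|^\varepsilon+\|\Pi(\eta_m-\eta_m')\|_+=o(\|v_m-v_m'\|)$. Put
$$
t_m:=\|v_m-v_m'\|+\|\eta_m-\eta_m'\|_+,\qquad
f_m:=\frac{v_m-v_m'}{t_m},\qquad\xi_m:=\frac{\eta_m-\eta_m'}{t_m}.
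$$
Along a subsequence, $f_m\to f\in F$ and $\xi_m\to\xi$ weakly, with $\Pi\xi=0$. Subtracting
the two equations and using \eqref{eq_eps}, we obtain
\begin{equation}\label{eq_lin}
\LL(v_m,q_m)\xi_m\to\lambda_*(\partial_fV\psi_*,0)\quad\hbox{in norm.}
\end{equation}
The adjoints of $\LL(v_m,q_m)$ converge strongly, so the left-hand side tends weakly to
$\LL_*\xi$. Since $\lambda_*\ne0$, \eqref{eq_F} gives $f=0$. Then $\xi\in\ker\LL_*$, so that
$\xi=0$. Now \eqref{eq_lin} and Theorem \ref{thm_conn} give $\|\xi_m\|_+\to0$. This
contradicts $\|f_m\|+\|\xi_m\|_+=1$ and proves \eqref{eq_graph}.

Let $\mathcal Z\subset\mathcal B$ be the projection of the set of solutions in $\mathcal N$.
It is closed, by properness. By \eqref{eq_graph}, its intersection with any translate of $F$
is the image of a subset of a $k$-dimensional manifold under an $\varepsilon$-H\"older map.
This intersection has Hausdorff dimension at most $k/\varepsilon<\dim F$. So $\mathcal Z$ has
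empty interior.

Finitely many such neighbourhoods $\mathcal N$ contain the compact set of solutions over
$v_*$ in the union of their interiors. By properness, they contain all solutions with $v$
close to $v_*$. Near $v_*$, the complement of $\mathcal O_N$ is thus contained in a finite
union of closed sets with empty interior. Hence $v_*$ lies in the closure of
$\mathcal O_N$.
\end{proof}

\begin{Remark}\label{rem_sharp}
Exceptional interactions do exist. Let $u$ have finite range, let $N=2$, fix $K$, and let $e$
be a finitely supported unit vector in one sector. A rotation in a plane containing
$U_0(K)e$ and $e$ maps the first vector to the second. As in Lemma \ref{lem_D}(c), this
rotation is equal to $\e^{-iw(K)}$ for a self-adjoint pair operator $w$ of finite range. For
the constant interaction $w$, we then have $U(K)e=e$.
\end{Remark}

%--------------------------------------------------------------------------------------
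\section{Application to driven lattice gases and walks of finite range}\label{sec_ex}
%--------------------------------------------------------------------------------------

In this section, we exhibit walks satisfying Assumptions \ref{ass_D} and \ref{ass_F}.

Let $\omega$ be a real trigonometric polynomial on $\T^d$, let $\mu>0$, and consider the
Hamiltonian of period one
\begin{equation}\label{eq_gas}
H(t)=\mu\sum_j\omega(k_j)+\sum_\alpha\widetilde v_\alpha(t),\qquad t\in[0,1),\quad
\widetilde v\in\V,
\end{equation}
where $k_j$ is the quasi-momentum of the $j$-th particle. Its Floquet operator is $WU_0$,
with $\widehat u=\e^{-i\mu\omega}$ and $v(t)=\e^{-i(1-t)h}\,\widetilde v(t)\,\e^{i(1-t)h}$,
where $h$ is the kinetic energy of two particles. Since the hopping has finite range,
$\widetilde v\mapsto v$ is an isomorphism of $\V$. So Theorem \ref{thm_main} applies to
\eqref{eq_gas} as soon as $\e^{-i\mu\omega}$ satisfies our assumptions.

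Put $\Phi_K(k):=\omega(k)+\omega(K-k)$. If each $\Phi_K$ has finitely many critical points,
then Assumption \ref{ass_F} holds for large $\mu$. Indeed, the oscillation of $\Phi_K$ is
bounded below by compactness. For large $\mu$, some number $(\theta+2\pi j)/\mu$ with $j\in\Z$
therefore lies strictly between the extreme values of $\Phi_K$. The corresponding level set
disconnects $\T^d$. It is thus infinite and contains a non-critical point.

\begin{Example}[Second-neighbour hopping]
Let $d\ge5$ and $\omega(k)=\sum_{j=1}^d(\cos k_j+\cos2k_j)$. The integrals in Assumption
\ref{ass_D} factorise. Up to a shift and a linear term, each one-dimensional phase is
$c_1\cos k+c_2\cos2k$, with $(c_1,c_2)=(1,1)$ or $(2\cos(K_j/2),2\cos K_j)$. As
$(c_1,c_2)\ne0$, the derivatives of orders $2$, $3$ and $4$ have no common zero. Van der
Corput's lemma gives Assumption \ref{ass_D} with $\sigma=d/4$. Assumption \ref{ass_F} holds
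for large $\mu$.
\end{Example}

\begin{Example}[Walks of finite range]
Let $t(k):=\frac13\big(\cos k+\cos(2k+\pi/4)\big)$. By the Fej\'er--Riesz theorem, there is a
trigonometric polynomial $b$ with $|b|^2=1-t^2$. Put
$$
\widehat u_1:=\begin{pmatrix}t&b\\-\overline b&t\end{pmatrix},\qquad
\widehat u(k):=\widehat u_1(k_1)\otimes\dots\otimes\widehat u_1(k_d).
$$
The eigenvalues of $\widehat u_1$ are $\e^{\pm i\omega_1}$, where $\omega_1=\arccos t$ is
analytic, and the eigenprojections are analytic too.

None of the functions $\omega_1(k)\pm\omega_1(K-k)$ is constant. For the minus sign, the
constant would be $0$. For the plus sign, it would be $\pi$, since otherwise $|b|$ would be a
trigonometric polynomial and the unimodular polynomial $t+i|b|$ would be a monomial. So we
would have $t(K-k)=\pm t(k)$. The first harmonic then gives $\e^{2iK}=1$, and the second gives
$\e^{-i\pi/4}=\pm\e^{i\pi/4}$, which is false.

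By analyticity, compactness and van der Corput's lemma, the one-dimensional integrals are
$O(|n|^{-1/m})$ for some $m$, uniformly in $x$ and $K$. So Assumption \ref{ass_D} holds for
$d>m$. Assumption \ref{ass_F} holds for large $d$ by the argument above, because the
oscillation of $\sum_j\big(\omega_1(k_j)+\omega_1(K_j-k_j)\big)$ grows linearly with $d$.
\end{Example}

To reach dimension three, we use two classical facts on simple critical points, that is,
those of type $A_k$, $D_k$, $E_6$, $E_7$ or $E_8$.

The first is due to Arnold \cite{Arn}. A simple critical point is isolated, and the nearby
critical points of nearby functions are simple. Among the jets of a fixed large order at a
critical point, all those outside a closed semi-algebraic set of codimension $6$ determine
simple critical points.

The second is due to Duistermaat \cite[Sec.~4]{Dui}. Suppose that a smooth family of phases in
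three variables has a simple critical point, with Coxeter number $h$. For amplitudes supported
near that point, the oscillatory integrals with large parameter $n$ are $O(|n|^{-1-1/h})$,
uniformly for nearby phases of the family. The constant is controlled by finitely many
derivatives of the amplitude.

\begin{Theorem}[All dimensions $d\ge3$]\label{thm_d3}
For each $d\ge3$, there is a real trigonometric polynomial $\omega$ on $\T^d$ such that
$\e^{-i\mu\omega}$ satisfies Assumptions \ref{ass_D} and \ref{ass_F} for all large $\mu$. For
each such $\mu$ and generic $\widetilde v$, the wave operators of the lattice gas
\eqref{eq_gas} are unitary for every particle number and every coupling constant.
\end{Theorem}

\begin{proof}
It suffices to treat $d=3$, since both assumptions persist when we add
$\sum_{j>3}\cos k_j$ to $\omega$. Let $\mathcal U$ be the set of real $\omega\in C^\infty(\T^3)$
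such that all critical points of all the phases $\omega(k)-y\cdot k$, $y\in\R^3$, and $\Phi_K$,
$K\in\T^3$, are simple. For $\omega\in\mathcal U$, Assumption \ref{ass_D} follows from
Duistermaat's estimate, compactness, and integration by parts away from the critical points.
In the second integral of the assumption, $\e^{ik\cdot x}$ is treated as an amplitude.
Assumption \ref{ass_F} holds for large $\mu$, since the critical points are isolated. The set
$\mathcal U$ is open and trigonometric polynomials are dense, so it remains to show that
$\mathcal U\ne\varnothing$.

We first construct a function whose Hessian has rank at least $2$ everywhere. Write
$c_j:=\cos k_j$ and $s_j:=\sin k_j$, and put
$$
g:=(2+c_1)(2+c_2),\qquad\rho:=4+c_1(2+c_2)\ge1,\qquad\omega_\epsilon:=g+\epsilon\rho c_3.
$$
The matrix
$$
(g''\mid\nabla\rho)=
\begin{pmatrix}
-c_1(2+c_2)&s_1s_2&-s_1(2+c_2)\\
s_1s_2&-c_2(2+c_1)&-c_1s_2
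\end{pmatrix}
$$
has rank $2$ everywhere. Indeed, its first and third columns have determinant $s_2(2+c_2)$, and
for $s_2=0$ its rows are non-zero and orthogonal. In particular, $g''$ never vanishes. Divide
the third column of the Hessian of $\omega_\epsilon$ by $\epsilon$ and let $\epsilon\to0$. The
limit is
$$
\begin{pmatrix}g''&-s_3\nabla\rho\\0&-\rho c_3\end{pmatrix},
$$
which has rank at least $2$ both for $s_3\ne0$ and for $s_3=0$. By compactness, the Hessian of
$\omega_\epsilon$ has rank at least $2$ for small $\epsilon>0$. The same is true for all $\omega$
near $\omega_\epsilon$.

We now apply the jet and multijet transversality theorems \cite[Ch.~II]{GG} to such $\omega$.
There are three cases.
\begin{enumerate}
\item[(i)] A non-simple critical point of $\omega(k)-y\cdot k$ imposes at least $6$ conditions on
the jet of $\omega$ at $k$, and $k$ has $3$ coordinates.
\item[(ii)] A non-simple critical point $k$ of $\Phi_K$ with $k\ne K-k$ imposes at least $3+6$
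conditions on the jets of $\omega$ at the two points $k$ and $K-k$, which have $6$ coordinates.
\item[(iii)] If $k=K-k$, then $\Phi_K(k+\,\cdot\,)$ is twice the even part of
$\omega(k+\,\cdot\,)$. Its Hessian has rank at least $2$, so the splitting lemma reduces it to an
even function of at most one variable $z$. The critical point is of type $A_1$, $A_3$, $A_5$ or
$A_7$, unless the coefficients of $z^2,z^4,z^6,z^8$ all vanish. These are $4$ conditions on the
jet at $k$, which has $3$ coordinates.
\end{enumerate}
In each case there are more conditions than coordinates. So a generic $\omega$ near
$\omega_\epsilon$ belongs to $\mathcal U$. The last assertion follows from Theorem
\ref{thm_main}.
\end{proof}

\end{document}
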